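\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\hB}{\widehat{\operatorname{Bun}}}
\newcommand{\ul}{{\underline\ell}}
\newcommand{\uP}{{\underline P}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Den}{Den}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{det}

\begin{document}

\title[Beilinson--Drinfeld operators in Hecke--Tyurin coordinates]
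{The Beilinson--Drinfeld operators in Hecke--Tyurin coordinates: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enriquez and Rubtsov which expresses
the Beilinson--Drinfeld operators for rank $2$ bundles through a quantum
$L$-operator, and of the \'etaleness of the underlying Hecke chart. The action
of the currents on the determinant bundle is found from Liouville's theorem on
a product of projective lines. The apparent poles of the formula are removed
by moving the points of modification. We also correct two misprints in the
original formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hecke coordinates}

In \cite{Ty}, A.~Tyurin described generic vector bundles on a curve by
configurations of points and lines. B.~Enriquez and V.~Rubtsov \cite{ER} froze
the points and used the lines as coordinates on the moduli space. In these
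coordinates they computed the commuting differential operators by which
Beilinson and Drinfeld \cite{BD} quantize the Hitchin system.

Let $C$ be a smooth connected projective complex curve of genus $g\geq1$. Fix
distinct points $P_0,P_1,\dots,P_{3g}$ and a local coordinate at each of them.
Values of differentials at these points are read in these coordinates. Set
$\uP=(P_1,\dots,P_{3g})$ and $X=(\PP^1)^{3g}$, where $\ell\in\PP^1$ stands for
the line through $(1,\ell)$. For $\ul\in X$, let $\cE_\ul$ be the sheaf of
$\CC^2$-valued functions which are regular except for simple poles at the
$P_i$, $i\geq1$, with residues in the lines $\ell_i$. It is a bundle with
determinant $\cO(\sum_{i\geq 1} P_i)$. The Hecke map is
$\cH_\uP:\ul\mapsto\cE_\ul$.

As in \cite[sect.~2.3.1]{ER}, we call a bundle \emph{stable} if its only
endomorphisms are the scalars. (The usual word is ``simple''; see
Remark~\ref{rem:slope}.) Let $\cM$ be the moduli space of stable bundles of rank
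$2$ with the above determinant.

\subsection{Main results}

The two theorems below are Theorems 1.1 and 1.2 of \cite{ER}.

\subsubsection{The chart}

Let $\g=\mathfrak{sl}_2$, with basis $e,h,f$ and form $\pair xy=\tr(xy)$, and let
$(x_\alpha)$, $(x^\alpha)$ be dual bases. Set $\ell_{ij}=\ell_i-\ell_j$ and
$$
n_i=-e+\ell_ih+\ell_i^2f .
$$
This is a nilpotent matrix with image $\ell_i$; for $\ell_i=\infty$ we take
$n_i=f$. Let $(\omega_a)$ be a basis of $H^0(C,\Omega_C)$ and let $\Den$ be the
determinant of the matrix $(\omega_a(P_i)\ell_i^m)$, whose rows are indexed by
$i$ and whose columns are indexed by $(a,m)$, $m=0,1,2$. It is a section of
$\cO(2)^{\boxtimes3g}$. Let $U\subset X$ be the set where $\Den\neq0$.

\begin{thm}\label{thm:chart}
For $\ul\in U$ the bundle $\cE_\ul$ is stable. The quotient $U/SL_2$ is a smooth
affine variety, and $\cH_\uP:U/SL_2\to\cM$ is \'etale with dense image.
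\end{thm}

As $x$ runs over $\g$, $\pair x{n_i}$ runs over the polynomials of degree
$\leq2$ in $\ell_i$. So $\ul\in U$ means exactly that
$$
\ev:\g\otimes H^0(C,\Omega_C)\to\CC^{3g},\qquad
\theta\mapsto\big(\pair{\theta(P_i)}{n_i}\big)_i
$$
is bijective. In that case we define $\theta_j$ by
$\pair{\theta_j(P_i)}{n_i}=\delta_{ij}$. By Cramer's rule,
\begin{equation}\label{theta}
\theta_j(z)=\frac1\Den\Big[\tfrac12(\pa_{\ell_j}^2\Den)\,e
+\tfrac12(\pa_{\ell_j}\Den)\,h-(\Den)\, f\Big]_{\ell_j=0,\ P_j=z}.
\end{equation}

\subsubsection{The operators}

Let $B(z,w)$ be the Bergman kernel attached to a choice of $a$-cycles, and let
$$
G(z,w)=\int_{P_0}^wB(z,\cdot)
$$
be the Green function of \cite[sect.~5.1]{ER}. It is a differential in $z$, with
simple poles at $w$ and $P_0$ of residues $1$ and $-1$. A change of path adds to
it a holomorphic differential in $z$. We fix a path to each $P_i$.

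For an integer $k$, set
\begin{align*}
\mu_i(z)&=-G(z,P_i)\,n_i-\sum_{j\neq i}\ell_{ij}^2\,G(P_j,P_i)\,\theta_j(z),\\
\nu(z)&=-\sum_iG(z,P_i)\,(\tfrac12h+\ell_if)
+\sum_{i\neq j}\ell_{ji}\,G(P_j,P_i)\,\theta_j(z),\\
a(z)&=\sum_jG(P_j,z)\,[\theta_j(z),n_j],\\
s(z)&=-k\sum_j\pair{\theta_j(z)}{n_j}\,d_zG(P_j,z).
\end{align*}
The quantum $L$-operator is $L(z)=\sum_i\mu_i(z)\pa_{\ell_i}-k\nu(z)$. We write
$L_x=\pair xL$ for $x\in\g$, and set
$$
T_\uP(z)=\sum_\alpha L_{x_\alpha}(z)L_{x^\alpha}(z)+\pair{a(z)}{L(z)}+s(z).
$$
These operators act on local sections of $\cO(k)^{\boxtimes3g}$ over $U$.

Let $\Det$ be the line bundle $(\Det R\Gamma)^{-1}$. Since $\cE_\ul/\cO_C^2$ is
the sum of the lines $\ell_i$, placed at the points $P_i$, we have
$\cH_\uP^*\Det\simeq\cO(1)^{\boxtimes3g}$. Fix a basis $(q_r)$ of
$H^0(C,\Omega_C^{\otimes2})$, and let $T^{BD}_r$ be the corresponding
Beilinson--Drinfeld operators on $\Det^{-2}$ (sect.~\ref{sect:def}).

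\begin{thm}\label{thm:main}
Let $k=-2$.

1) $T_\uP(z)$ is a rational quadratic differential, regular outside $P_0$, and
$[T_\uP(z),T_\uP(w)]=0$.

2) $T_\uP(z)$ preserves the $SL_2$-invariant sections, and on them it is regular
on all of $C$. Thus $T_\uP(z)=\sum_rT_{\uP,r}\,q_r(z)$, where the $T_{\uP,r}$ are
commuting differential operators on $U/SL_2$.

3) Every section $\sigma$ of $\Det^{-2}$ over an open subset of $\cM$ satisfies
$$
T_{\uP,r}(\cH_\uP^*\sigma)=\cH_\uP^*(T_r^{BD}\sigma).
$$
\end{thm}

Regularity at $P_0$ has to be understood on the quotient. Indeed, the residue of
$L(z)$ at $P_0$ is the diagonal action of $\g$, so the coefficient of the double
pole of $T_\uP(z)$ there is the diagonal Casimir operator.

\subsubsection{Two misprints}

Our formula for $T_\uP$ differs from the printed one in two places.

a) The classical Lax matrix \cite[(2)]{ER} contains the bracket (\ref{theta}),
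but the quantum formulas of \cite{ER} contain its image under $e\mapsto-2e$,
$f\mapsto-\frac12f$. With that bracket, $a(z)$ would have monodromy
$\pm\frac32\omega(z)h$, by (\ref{cas}) below, and $T_\uP(z)$ would not be
single-valued.

b) In \cite{ER}, both $a$ and $s$ carry the opposite sign. This comes from one
slip in \cite[sect.~5.1]{ER}: the substitution made there in the Sugawara tensor
produces the term $+[\lambda(z),\ell(z)]$, which is written with a minus sign.

\subsection{Comparison with earlier work}

The only earlier proof of Thm.~\ref{thm:main} that we know is in
\cite[sects.~4--6]{ER}. It assumes $\sum_{i\geq1}P_i\sim3gP_0$, represents
$\cE_\ul$ by an explicit loop, and lifts this loop to a semidirect product of the
Kac--Moody group with $\mathbb Z$. The Sugawara tensor is computed on conformal
blocks of integrable modules. The result is carried to the critical level by
means of Weyl modules and a description of their correlation functions. The
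poles at the $P_i$ are then found from the transformation law of the Sugawara
tensor under loops.

We replace these steps by two observations. First, the error in the expected
formula for the action of a current is a regular function on the \emph{compact}
variety $X$, so it is enough to compute it at one point
(Prop.~\ref{prop:ward}). This works directly at level $-2$. Second, the
Beilinson--Drinfeld operators do not depend on the points $P_i$, so they cannot
have poles there (sect.~\ref{sect:poles}). No polar part is computed, and no
condition on $\uP$ is needed.

Several ingredients are not new. The sheaf $\cN_\ul$ below, the kernel
(\ref{kernel}) and the reordering of the Sugawara tensor come from \cite{ER},
where Prop.~\ref{prop:ward} is stated for conformal blocks. The reordering method
goes back to Bernard \cite{Be} and Felder \cite{Fe}; Abedin \cite{Ab} treats
Felder's formulas in a general \'etale chart of the space of framed bundles. Our
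computation of the tangent map is a case of the Kodaira--Spencer map for Hecke
families, studied by Wong \cite{Wo}. The use of perfectness of the algebra of
global currents is standard in the theory of conformal blocks. The view of a
Hecke modification as the insertion of a twisted vacuum, here of spin $k/2$, is
developed in \cite[sect.~8.5.2]{Te} and \cite{AFW}.

Besides textbook facts on curves and on moduli of bundles, we use the two facts
of sect.~\ref{sect:def}, which are needed to define the operators $T^{BD}_r$. We
also use the Rado--Horn theorem, only to check that $U$ is nonempty for every
$\uP$. This point is left implicit in \cite{ER}.

\section{The Hecke chart (proof of Thm.~\ref{thm:chart})}

\subsection{Moduli spaces}

Let $t$ be the coordinate at $P_0$, let $C^\circ=C\setminus\{P_0\}$, and let
$\ad\cE$ denote the sheaf of traceless endomorphisms of $\cE$. Recall that $\cM$
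is a smooth irreducible algebraic space of dimension $3g-3$, with tangent spaces
$H^1(C,\ad\cE)$. Adding a unimodular basis of the fiber at $P_0$ gives a
$PGL_2$-torsor $\cM^{fr}\to\cM$.

Let $\hB$ be the moduli scheme of all rank $2$ bundles with our fixed
determinant, stable or not, with a unimodular trivialization on the formal disc
at $P_0$. An element $\phi\in\g((t))$ defines a vector field on $\hB$ by
regluing. The sections of the deformed bundle are the pairs $(v_{out},v_{in})$ of
sections over $C^\circ$ and over the disc such that
$v_{out}=(1+\eps\phi)v_{in}$, where $\eps^2=0$. Since $\cE_\ul=\cO_C^2$ near
$P_0$, the Hecke map lifts to a morphism
$$
\hH:X\to\hB .
$$

\subsection{The sheaf $\cN_\ul$}

Let $\cN_\ul$ be the sheaf of $\g$-valued functions which are regular except for
simple poles at the $P_i$, $i\geq1$, with residues in $\CC n_i$. For a section
$\phi$, let $\phi(P_i)$ be the constant term of its Laurent expansion at $P_i$,
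and set
$$
\mu(\phi)=\sum_i\pair{\phi(P_i)}{n_i}\,\pa_{\ell_i}\in T_\ul X .
$$
For $x\in\g$, the matrix $1-\eps x$ moves the line $\ell_i$ to
$\ell_i+\eps\pair x{n_i}$. This gives a meaning to $\mu$ when $\ell_i=\infty$ as
well.

Write $\phi=\phi_ee+\phi_hh+\phi_ff$. In local questions at $P_i$ we may assume
$\ell_i=0$, by the action of $SL_2$. Then $n_i=-e$, and the orders of
$(\phi_e,\phi_h,\phi_f)$ at $P_i$ are bounded below by
\begin{equation}\label{orders}
(-1,0,0)\ \text{ for }\cN_\ul,\qquad(-1,0,1)\ \text{ for }\ad\cE_\ul .
\end{equation}
Since $C^\circ$ is affine, it follows that $\mu:\cN_\ul(C^\circ)\to T_\ul X$ is
surjective with kernel $\ad\cE_\ul(C^\circ)$, and that
\begin{equation}\label{sum}
\cN_\ul(C^\circ)=\ad\cE_\ul(C^\circ)+\g\otimes\cO(C^\circ).
\end{equation}
We embed $\cN_\ul(C^\circ)$ in $\g((t))$ by expansion at $P_0$.

\begin{lemma}\label{lem:glue}
For $\ul\in X$ and $\phi\in\cN_\ul(C^\circ)$, the vector field defined by $\phi$
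takes the value $d\hH(\mu(\phi))$ at $\hH(\ul)$.
\end{lemma}

\begin{proof}
The map $(v_{out},v_{in})\mapsto(1-\eps\phi)v_{out}$ respects the determinant and
the trivialization at $P_0$. It identifies the reglued bundle with the sheaf
equal to $(1-\eps\phi)\cE_\ul$ near the $P_i$, $i\geq 1$, and to the trivial
bundle elsewhere. Near $P_i$, the function $\phi-\phi(P_i)$ is a section of
$\ad\cE_\ul$, so $(1-\eps\phi)\cE_\ul=(1-\eps\phi(P_i))\cE_\ul$. The reglued
bundle is therefore $\cE_{\ul+\eps\mu(\phi)}$.
\end{proof}

\subsection{Stability and \'etaleness}

Let $\ul\in U$. If a global section $\phi$ of $\cN_\ul$ has residues $c_in_i$,
the residue theorem applied to $\pair\phi{\theta_j}$ gives $c_j=0$. Hence
\begin{equation}\label{H0}
H^0(C,\cN_\ul)=\g .
\end{equation}
So a global section of $\ad\cE_\ul$ is a constant $x$ orthogonal to all the
$n_i$. For any such $x$ we have $\ev(x\otimes\omega_1)=0$, so $x=0$. This proves
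that $\cE_\ul$ is stable.

It also proves that the $n_i$ span $\g$. Thus at least three of the $\ell_i$ are
distinct, and $PGL_2$ acts freely on $U$. As $U$ is affine, $U\to U/SL_2$ is a
$PGL_2$-torsor over a smooth affine variety of dimension $3g-3$.

Write a tangent vector at $\ul$ as $\mu(\phi)$. By Lemma~\ref{lem:glue}, its image
under $d\cH_\uP$ is the class of $\phi$ in
$$
H^1(C,\ad\cE_\ul)=\g((t))\big/\big(\ad\cE_\ul(C^\circ)+\g[[t]]\big).
$$
If this class is zero, then $\phi\in\ad\cE_\ul(C^\circ)+\g$ by (\ref{H0}), so
$\mu(\phi)$ is tangent to the $SL_2$-orbit. The differential of $U/SL_2\to\cM$ is
therefore injective. Both spaces are smooth of dimension $3g-3$, so the map is
\'etale.

It follows that the induced map of torsors $U\to\cM^{fr}$ is \'etale as well.

\subsection{Density}

\'Etale maps are open and $\cM$ is irreducible, so it remains to show that $U$ is
nonempty. The Rado--Horn theorem (see \cite{Ed}) says that a finite family of
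vectors can be partitioned into three linearly independent subfamilies if every
subfamily of rank $\rho$ has at most $3\rho$ members.

Apply it to the evaluations at $P_1,\dots,P_{3g}$ on $H^0(C,\Omega_C)$. Suppose
that $d$ of them have rank $\rho$. If $\rho=g$, then $d\leq3\rho$. If $\rho<g$,
the $d$ points form a special divisor with $h^0=d-\rho+1$, and Clifford's theorem
gives $d\leq2\rho$. So the points split into three sets $I_0,I_1,I_2$, each giving
a basis of $H^0(C,\Omega_C)^*$.

Take $\ell_i=m$ on $I_m$. If $\ev(\theta)=0$ and $P_i\in I_m$, then
$\pair\theta{n_i}$ vanishes on $I_m$, hence identically. The three values of
$n_i$ span $\g$, so $\theta=0$. Thus $\ul\in U$. \qed

\begin{remark}\label{rem:slope}
Thm.~\ref{thm:chart} would be false with slope stability. Let $g=2$ and let $u$
be a function of degree $3$ on $C$. The six forms $u^m\omega_a$ are independent,
because $\omega_1/\omega_2$ has degree $2$ and so is not in $\CC(u)$. For general
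$\uP$, the point with coordinates $\ell_i=u(P_i)$ therefore lies in $U$. But
$(1,u)$ generates a line subbundle $\Lambda\subset\cO_C^2$ of degree $-3$, and
$\Lambda(\sum_{i\geq1} P_i)\subset\cE_\ul$ has degree $3=\frac12\deg\cE_\ul$.
\end{remark}

\section{Action of the currents}

\subsection{Definition of the Beilinson--Drinfeld operators}\label{sect:def}

The definition rests on two standard facts (see \cite{BL,BD,BF}).

\smallskip
(A) The vector fields on $\hB$ defined by $\phi\in\g((t))$ lift to first order
operators $J[\phi]$ on $\Det^k$, linear in $\phi$, such that
\begin{equation}\label{KM}
\big[J[\phi],J[\psi]\big]=J\big[[\phi,\psi]\big]+k\res_{P_0}\pair{d\phi}\psi .
\end{equation}
The subalgebra $\g[[t]]$ acts by change of trivialization. In particular, over
the stable locus, the sections killed by $t\g[[t]]$ are locally those coming from
$\cM^{fr}$. For even $k$, the sections killed by $\g[[t]]$ are locally those coming
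from $\cM$.

\smallskip
For $x\in\g$, write $x(z)=\sum_mJ[xt^m]z^{-m-1}=x_+(z)+x_-(z)$, where $x_+$
collects the terms with $m\leq0$. Here and below, $z$ and $w$ are values of the
coordinate $t$ whenever we expand at $P_0$, and we omit $dz$ and $dw$. Let $b(z)$
be the value of $B(z,w)-(z-w)^{-2}$ at $w=z$. The Sugawara series is
$$
S(z)=\sum_\alpha\big(x_{\alpha,+}(z)x^\alpha(z)+x^\alpha(z)x_{\alpha,-}(z)\big)
-3k\,b(z).
$$
The scalar term is the effect of normal ordering with the Green function, as in
\cite[sect.~5.1]{ER}.

\smallskip
(B) If $k=-2$, the coefficients of $S(z)$ commute with all the $J[\phi]$, and
hence with each other.

\smallskip
So for $k=-2$ these coefficients act on sections over $\cM^{fr}$ and over $\cM$.
On $\cM$, one defines the $T_r^{BD}$ by $S(z)=\sum_rT_r^{BD}q_r(z)$. We do not
assume that $S(z)$ has this form; it will come out of the proof. All our
operators have finite order, so we may apply them to holomorphic germs.

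\subsection{The Ward identity}

An element $x\in\g$ acts on the $i$th factor of $\cO(k)^{\boxtimes3g}$ by
\begin{equation}\label{spin}
x^{(i)}=\pair x{n_i}\,\pa_{\ell_i}-k\pair x{\tfrac12h+\ell_if}.
\end{equation}
This operator is regular on all of $X$.

\begin{prop}\label{prop:ward}
Let $\ul\in X$ and $\phi\in\cN_\ul(C^\circ)$. For every section $\tau$ of $\Det^k$
near $\hH(\ul)$,
$$
(J[\phi]\tau)(\hH(\ul))=\sum_i\big(\phi(P_i)^{(i)}\,\hH^*\tau\big)(\ul).
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:glue}, both sides differentiate $\tau$ along the same vector.
Their difference is therefore $c_\ul(\phi)\,\tau(\hH(\ul))$ for some linear form
$c_\ul$. We show that $c_\ul$ vanishes on both summands of (\ref{sum}).

Let $\phi,\psi\in\ad\cE_\ul(C^\circ)$. Their vector fields vanish at $\hH(\ul)$,
so $J[\phi]$ and $J[\psi]$ act on the fiber at this point by scalars, which
commute. By (\ref{KM}) and the residue theorem, $J[[\phi,\psi]]$ acts on this
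fiber by
$$
-k\res_{P_0}\pair{d\phi}\psi=k\sum_{i\geq1}\res_{P_i}\pair{d\phi}\psi .
$$
To compute the $i$th term we assume $\ell_i=0$. Then (\ref{orders}) gives
$$
k\res_{P_i}\pair{d\phi}\psi=-k(\phi_e\psi_f-\phi_f\psi_e)(P_i)
=-k\,[\phi,\psi]_h(P_i).
$$
By (\ref{spin}), this is the scalar by which $[\phi,\psi](P_i)^{(i)}$ acts on the
fiber. So $c_\ul([\phi,\psi])=0$. The bracket
$\ad\cE_\ul\otimes\ad\cE_\ul\to\ad\cE_\ul$ is a surjective map of bundles and
$C^\circ$ is affine, so brackets span $\ad\cE_\ul(C^\circ)$. Hence $c_\ul$
vanishes on this space, for every $\ul\in X$.

Now let $\phi\in\g\otimes\cO(C^\circ)$. It belongs to $\cN_\ul(C^\circ)$ for all
$\ul$, and $\ul\mapsto c_\ul(\phi)$ is a regular function on $X$. This function is
constant because $X$ is projective. Evaluate it at a point where each $\ell_i$ is
an eigenline of $\phi(P_i)$. There $\mu(\phi)=0$, so
$\phi\in\ad\cE_\ul(C^\circ)$, and the constant is zero.
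\end{proof}

\section{The Sugawara series in Hecke coordinates}

\subsection{The $L$-operator}

Let $\ul\in U$. Expanding $x^\alpha\otimes\omega$ in the basis $(\theta_j)$, we
find that every holomorphic differential $\omega$ satisfies
\begin{equation}\label{cas}
\sum_j\omega(P_j)\,\theta_j(z)\otimes n_j
=\omega(z)\sum_\alpha x^\alpha\otimes x_\alpha .
\end{equation}
Since $\sum_\alpha[x^\alpha,x_\alpha]=0$, this shows that $a(z)$ is
single-valued. So $T_\uP(z)$ is a rational quadratic differential, regular outside
$P_0,\dots,P_{3g}$. The same identity shows that, for $x\in\g$, the kernel
\begin{equation}\label{kernel}
\phi_x(z,w)=-G(z,w)\,x+\sum_j\pair x{\theta_j(z)}\,G(P_j,w)\,n_j
\end{equation}
is single-valued in $w$. Its Laurent coefficients at $z=P_0$, as functions of
$w$, therefore belong to $\cN_\ul(C^\circ)$. We have
$\pair{n_j}{n_i}=-\ell_{ij}^2$ and $\pair{n_j}{\frac12h+\ell_if}=\ell_{ji}$, so
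(\ref{spin}) gives
\begin{equation}\label{L}
\sum_i\phi_x(z,P_i)^{(i)}=L_x(z).
\end{equation}

For $z,w$ near $P_0$, write $G(z,w)=-p(z,w)+\gamma(z,w)$, where
$$
p(z,w)=\frac1z+\frac1{w-z}=\sum_{m\geq0}z^{m-1}w^{-m}.
$$
Then $\gamma$ is holomorphic, $\gamma(z,0)=0$ and $\pa_w\gamma|_{w=z}=b(z)$. Thus
$\phi_x=xp+\beta_x$, where
$$
\beta_x(z,w)=-\gamma(z,w)\,x+\sum_j\pair x{\theta_j(z)}\,G(P_j,w)\,n_j
$$
is holomorphic and vanishes at $w=0$. Note that $J[xp(z,t)]=x_+(z)$. Applying
Prop.~\ref{prop:ward} to each Laurent coefficient of $\phi_x$ and using
(\ref{L}), we get, for every local section $\tau$,
\begin{equation}\label{current}
(x_+(z)\tau)(\hH(\ul))=\big(L_x(z)\hH^*\tau\big)(\ul)
-\big(J[\beta_x(z,t)]\tau\big)(\hH(\ul)).
\end{equation}

\subsection{Expression of $S(z)$}

\begin{prop}\label{prop:sug}
For every integer $k$ and every local section $\sigma$ of $\Det^k$ on $\cM^{fr}$,
we have on $U$ the equality of Laurent series
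$$
\hH^*(S(z)\sigma)=T_\uP(z)\,\hH^*\sigma .
$$
\end{prop}

\begin{proof}
Set $F=\hH^*\sigma$. Since $t\g[[t]]$ kills $\sigma$, we have
$S(z)\sigma=\sum_\alpha x_{\alpha,+}(z)x^\alpha_+(z)\sigma$, and (\ref{current})
gives
\begin{equation}\label{one}
\hH^*(y_+(z)\sigma)=L_y(z)F,\qquad y\in\g .
\end{equation}
For $m\geq0$, the series $(t^m-z^m)p(z,t)$ contains only positive powers of $t$,
and $\res_{t=0}p(z,t)\,d(t^m)=mz^{m-1}$. So for $u\in t\g[[t]]$, relation
(\ref{KM}) yields
\begin{equation}\label{two}
J[u]\,y_+(z)\sigma=[u(z),y]_+(z)\,\sigma+k\pair{u'(z)}y\,\sigma .
\end{equation}
We take $u=\beta_{x_\alpha}(z,t)$ and $y=x^\alpha$, and sum over $\alpha$. The
definition of $\beta_x$ gives
$$
\sum_\alpha[\beta_{x_\alpha}(z,z),x^\alpha]=-a(z),\qquad
k\sum_\alpha\pair{\pa_w\beta_{x_\alpha}|_{w=z}}{x^\alpha}=-s(z)-3k\,b(z).
$$
Now apply (\ref{current}) with $x=x_\alpha$ and $\tau=x_+^\alpha(z)\sigma$. By
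(\ref{one}) and (\ref{two}),
$$
\hH^*\Big(\sum_\alpha x_{\alpha,+}x^\alpha_+\sigma\Big)
=\Big(\sum_\alpha L_{x_\alpha}L_{x^\alpha}+\pair aL+s+3kb\Big)F .
$$
Subtracting $3kbF$ gives the result.
\end{proof}

\section{The critical level (proof of Thm.~\ref{thm:main})}

Let $k=-2$. By (B), the coefficients of $S(z)$ are commuting differential
operators on $\cM^{fr}$. The map $U\to\cM^{fr}$ is \'etale, so every germ of a
section on $U$ is a pull-back. Prop.~\ref{prop:sug} thus says that the expansion
of $T_\uP(z)$ at $P_0$ is $S(z)$, read in the chart $U$.

\subsection{Commutativity}

The commutator $[T_\uP(z),T_\uP(w)]$ is rational in $z$ and $w$. Its expansion at
$(P_0,P_0)$ is $[S(z),S(w)]=0$, so it vanishes.

\subsection{Regularity at the points of modification}\label{sect:poles}

The divisor $\sum_{i\geq1}P_i$ has degree $\geq2g$, so its linear system has no
base point. Choose in it a reduced divisor $\sum_iP_i'$ which avoids
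$P_0,\dots,P_{3g}$. The two divisors define isomorphic line bundles, so $\uP'$
gives a second chart $U'\to\cM^{fr}$ of the same space. The trivialization at
$P_0$ has to be multiplied by a scalar series to remain unimodular; this commutes
with regluing and affects nothing above. By Thm.~\ref{thm:chart}, both charts have
nonempty open image in the irreducible space $\cM^{fr}$. So for $\ul$ in a dense
open subset of $U$, some $\ul'\in U'$ has the same image as $\ul$.

Let $\sigma$ be a germ of a section at this common image, and let $F$, $F'$ be its
pull-backs. The rational quadratic differentials
$$
(T_\uP(z)F)(\ul)\quad\text{and}\quad(T_{\uP'}(z)F')(\ul')
$$
have the same expansion at $P_0$, namely the value of $S(z)\sigma$. So they are
equal. The second is regular at $P_1,\dots,P_{3g}$, hence so is the first. The
germ $F$ is arbitrary and $\ul$ ranges over a dense set, so $T_\uP(z)$ is regular
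at these points. This proves 1).

\subsection{Invariant sections}

By Thm.~\ref{thm:chart}, an $SL_2$-invariant section is locally of the form
$\cH_\uP^*\sigma$, with $\sigma$ a section on $\cM$. By (B), the coefficients of
$S(z)\sigma$ are again sections on $\cM$, and Prop.~\ref{prop:sug} reads
\begin{equation}\label{final}
T_\uP(z)\,\cH_\uP^*\sigma=\cH_\uP^*(S(z)\sigma).
\end{equation}
In particular, $T_\uP(z)$ preserves invariant sections. Since $\g[[t]]$ kills
$\sigma$, the only possible polar term of $S(z)\sigma$ is
$$
z^{-1}\sum_\alpha J[x_\alpha]J[x^\alpha t^{-1}]\sigma
=z^{-1}\sum_\alpha J\big[[x_\alpha,x^\alpha]t^{-1}\big]\sigma=0 .
$$
So $T_\uP(z)$ is regular at $P_0$ on invariant sections. Together with 1), this
proves 2).

By (\ref{final}), $S(z)$ has the form $\sum_rT_r^{BD}q_r(z)$ on the image of
$\cH_\uP$, and by density on all of $\cM$. Comparing the coefficients of $q_r$ in
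(\ref{final}) proves 3). \qed

\begin{thebibliography}{AFW}

\bibitem[Ab]{Ab} R.~Abedin, \emph{The $r$-matrix structure of Hitchin systems via
loop group uniformization}, arXiv:2401.01327.

\bibitem[AFW]{AFW} R.~Abedin, G.~Felder, R.~Windesheim, \emph{Hecke modifications
of conformal blocks outside the critical level}, arXiv:2509.02368.

\bibitem[BL]{BL} A.~Beauville, Y.~Laszlo, \emph{Conformal blocks and generalized
theta functions}, Comm. Math. Phys. 164 (1994), 385--419.

\bibitem[BD]{BD} A.~Beilinson, V.~Drinfeld, \emph{Quantization of Hitchin's
integrable system and Hecke eigensheaves}, preprint.

\bibitem[BF]{BF} D.~Ben-Zvi, E.~Frenkel, \emph{Geometric realization of the
Segal--Sugawara construction}, arXiv:math/0301206.

\bibitem[Be]{Be} D.~Bernard, \emph{On the Wess--Zumino--Witten models on Riemann
surfaces}, Nucl. Phys. B309 (1988), 145--174.

\bibitem[Ed]{Ed} J.~Edmonds, \emph{Minimum partition of a matroid into independent
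subsets}, J. Res. Nat. Bur. Standards 69B (1965), 67--72.

\bibitem[ER]{ER} B.~Enriquez, V.~Rubtsov, \emph{Hecke--Tyurin parametrization of
the Hitchin and KZB systems}, arXiv:math/9911087.

\bibitem[Fe]{Fe} G.~Felder, \emph{The KZB equations on Riemann surfaces},
arXiv:hep-th/9609153.

\bibitem[Te]{Te} J.~Teschner, \emph{Quantization of the Hitchin moduli spaces,
Liouville theory, and the geometric Langlands correspondence I}, arXiv:1005.2846.

\bibitem[Ty]{Ty} A.~Tyurin, \emph{Classification of vector bundles over an
algebraic curve of arbitrary genus}, Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965),
657--688.

\bibitem[Wo]{Wo} M.~L.~Wong, \emph{Hecke modifications, wonderful
compactifications and moduli of principal bundles}, arXiv:1010.0877.

\end{thebibliography}

\end{document}
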